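# The optimal maximum degree of spanning trees in dense digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kathapurkar and Montgomery proved that for each $\delta>1/2$ there is $c>0$ such that every large $n$-vertex digraph of minimum semidegree at least $\delta n$ contains every oriented $n$-vertex tree of maximum degree at most $cn/\log n$. We show that the optimal constant is $\log\frac{\delta}{1-\delta}$ for every $\delta\ge(\sqrt5-1)/2$, and has order $\delta-1/2$ for all smaller $\delta$. When the image of one vertex is prescribed, we determine the optimal constant for every $\delta>1/2$.

## 1. Introduction

Digraphs have no loops, but may contain both $xy$ and $yx$. We write $\delta^0(D)$ for the minimum semidegree of $D$, and $\Delta(T)$ for the maximum degree of the tree underlying an oriented tree $T$. Logarithms are natural.

For $1/2<\delta<1$, let $c(\delta)$ be the supremum of those $c$ for which the following holds for all large $n$: every $n$-vertex digraph $D$ with $\delta^0(D)\ge\delta n$ contains every oriented $n$-vertex tree $T$ with $\Delta(T)\le cn/\log n$. Define $c_{\rm root}(\delta)\le c(\delta)$ in the same way, but require that any given $t_0\in V(T)$ can be mapped to any given $v_0\in V(D)$.

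### Previous results

Kathapurkar and Montgomery [6] proved that $c(\delta)>0$. (Bounding the in- and out-degrees of $T$ separately, as in their Theorem 1.1, changes the constant by a factor of at most two.) This extended the theorem of Komlós, Sárközy and Szemerédi [7] for graphs and improved a result of Mycroft and Naia [8]. The random graph example of [7] gives $c(\delta)\le\log\frac1{1-\delta}$. To my knowledge, no value of $c(\delta)$ was known, nor was its order as $\delta\to1/2$.

For undirected graphs, Yan [9] found the asymptotically optimal degree condition when $\Delta(T)$ is much larger than $n/\log n$. His result shows that the undirected analogue of $c(\delta)$ is $(1+o(1))\log\frac1{1-\delta}$ as $\delta\to1$. For trees of bounded degree in graphs, Csaba, Levitt, Nagy-György and Szemerédi [4] showed that minimum degree $n/2+O(\log n)$ suffices. The recent results of Araújo, Santos and Stein [1] on oriented graphs and of Csaba [3] on stability also concern trees of bounded degree.

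### New results

Let $\varphi=(\sqrt5-1)/2=0.618\ldots$, and define the continuous function

$$
\Gamma(\delta)=\begin{cases}
(2\delta-1)\log\dfrac{2-3\delta}{3-5\delta}, & \frac12<\delta\le2-\sqrt2,\\[3mm]
(2-2\delta)\log\dfrac{2\delta-1}{(1-\delta)^2}+(2\delta-1)\log\dfrac{2-3\delta}{(1-\delta)(2\delta-1)}, & 2-\sqrt2\le\delta\le\varphi,\\[3mm]
\log\dfrac{\delta}{1-\delta}, & \varphi\le\delta<1.
\end{cases}
$$

**Theorem 1.** For every $1/2<\delta<1$ we have $c_{\rm root}(\delta)=\Gamma(\delta)$ and $c(\delta)\le\log\frac\delta{1-\delta}$. In particular,
$$c(\delta)=\log\frac{\delta}{1-\delta}\qquad\text{for all }\delta\ge\varphi .$$

As $\alpha\to0$ we have $\Gamma(1/2+\alpha)\sim8\alpha^2$. Without a prescribed root, the correct order is $\alpha$.

**Theorem 2.** There is an absolute constant $C$ such that, for all $n$ and all $0<\alpha<1/2$, every $n$-vertex digraph $D$ with $\delta^0(D)\ge(1/2+\alpha)n$ contains every oriented $n$-vertex tree $T$ with
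$$\Delta(T)\le\min\Big\{10^{-7}\frac{\alpha n}{\log n},\ \alpha^Cn\Big\}.$$

Thus $10^{-7}\alpha\le c(1/2+\alpha)\le5\alpha$ whenever $1/2+\alpha<\varphi$. The exact value of $c(\delta)$ in this range remains open.

In Theorem 2, $\alpha$ may depend on $n$. For example, semidegree $n/2+n^{1-\varepsilon/C}$ suffices for all trees with $\Delta(T)\le n^{1-\varepsilon}$ when $n$ is large.

We also show that the factor $\log n$ is needed only for trees in which almost every vertex is a leaf.

**Theorem 3.** There is an absolute constant $C$ such that the following holds for $0<\alpha,\gamma<1/2$. Let $D$ be an $n$-vertex digraph with $\delta^0(D)\ge(1/2+\alpha)n$. Let $T$ be an oriented $n$-vertex tree with at least $\gamma n$ non-leaves and $\Delta(T)\le(\alpha\gamma)^Cn$. Then $T$ embeds in $D$ with any given vertex $t_0$ mapped to any given vertex $v_0$.

The embedding results also apply to graphs, on replacing each edge by two opposite edges. For $\delta\ge\varphi$, the optimal constant in the theorem of [7] therefore lies between $\log\frac\delta{1-\delta}$ and $\log\frac1{1-\delta}$.

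### Method

When almost all vertices of $T$ are leaves, the non-leaves must be placed so that two conditions hold. The leaves can be spread evenly over $D$, and every vertex of $D$ is available to many leaves. We obtain the first condition by a minimax argument and the second by the standard method of multiplicative weights. For a prescribed root and $\delta<\varphi$ the two conditions compete, which explains the form of $\Gamma$.

Our guides are a fractional version of the guide sets of [6], and absorption by switching is also from [6]. Tree-indexed random walks were used for tree embedding in [8] and by Joos and Schrodt [5]. The quadratic potential in Section 3 follows Blackwell's approachability argument [2]. Our constructions use the trees of height two from [7], with different hosts.

## 2. A balancing lemma

Throughout, $V=V(D)$, $n=|V|$ and $\Delta=\Delta(T)$. A *sign* is an element $\circ\in\{+,-\}$, and $N^\circ(v)$ is the corresponding neighbourhood. In a rooted oriented tree, a child $s$ of $t$ is a *$\circ$-child* if $s\in N^\circ(t)$. Embeddings are denoted by $\psi$.

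We write $u_Z$ for the uniform distribution on $Z$, $q(h)=\sum_zq(z)h(z)$, and $\|\cdot\|$ for the $\ell_1$ norm. Implicit constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, except in Section 5.

The notation $a\ll b_1,\dots,b_k$ means $a\le(b_1\cdots b_k/2)^{C}$ for a sufficiently large absolute constant $C$. In the proofs of Theorems 2 and 3, the auxiliary parameters are chosen from right to left as such powers, so all dependencies are polynomial. We use Hall's theorem, the minimax theorem and Chernoff's bounds without further comment.

A pair $(Y,Z)$ of nonempty, possibly overlapping, subsets of $V$ is *$\delta$-dense* if every vertex of $Y$ has at least $\delta|Z|$ neighbours of each sign in $Z$, and every vertex of $Z$ has at least $\delta|Y|$ neighbours of each sign in $Y$.

**Lemma 4.** Let $(Y,Z)$ be $\delta$-dense, let $\emptyset\ne W\subseteq Z$, let $\circ$ be a sign and let $\xi>0$. Then at least $(\delta-\xi)|Y|$ vertices of $Y$ have at least $\xi|W|$ $\circ$-neighbours in $W$.

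*Proof.* If there are $g$ such vertices, counting edges gives $\delta|Y||W|\le g|W|+\xi|Y||W|$. ∎

Fix $Z$ and parameters $\sigma,\xi\in(0,1)$. A probability distribution $q$ on $N\subseteq Z$ is *admissible* if
$$\sigma\le|Z|\,q(z)\le2\xi^{-2}\qquad\text{for all }z\in N.$$
It is *full* if also $|Z|q(z)\ge1$ on $N$. A *move* is a finitely supported random triple $(y,q^+,q^-)$, where $y$ is a vertex and $q^\circ$ is an admissible distribution on $N^\circ(y)\cap Z$.

Given $h:Z\to[0,1]$, order $Z$ by increasing value of $h$. For $0<r\le1$, let $W_r$ consist of the first $\lceil r|Z|\rceil$ vertices, and put
$$h_r=\max_{W_r}h,\qquad m_r=u_Z(\max\{h,h_r\}).$$
If $s\in\{\sigma,1\}$ and $|N\cap W_r|\ge\xi^2|Z|$, then
$$q[N,r,s]=\frac{s}{|Z|}\mathbf 1_N+\Big(1-\frac{s|N|}{|Z|}\Big)u_{N\cap W_r}$$
is admissible on $N$, and it is full if $s=1$. For $\xi\le r\le\rho\le 1$ we have
$$q[N,r,s](h)\le m_\rho-(1-s)(h_\rho-h_r),\tag{1}$$
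$$u_Z(h)\ge m_\rho-\rho(h_\rho-h_r)-r(h_r-h_\xi)-\xi.\tag{2}$$
For (1), apply the two summands of $q[N,r,s]$ to $h-h_\rho$. The first contributes at most $m_\rho-h_\rho$, and the second at most $-(1-s)(h_\rho-h_r)$. For (2), write $m_\rho-u_Z(h)=\int_0^{h_\rho}u_Z(\{h<x\})\,dx$, and note that the integrand is at most $r'$ whenever $x\le h_{r'}$.

**Lemma 5.** Let $\delta=1/2+\alpha$, $0<\sigma\le\alpha$ and $0<\xi<\alpha$, and let $(Y,Z)$ be $\delta$-dense. Let $\mathcal M$ be a convex set of distributions on $Y$. Suppose that for all $G^+,G^-\subseteq Y$ of size at least $(\delta-\xi)|Y|$, some $\mu\in\mathcal M$ satisfies
$$\mu(G^+),\ \mu(G^-)\ge1-\delta+\sigma.$$
Then there is a move $(y,q^+,q^-)$ such that the law of $y$ lies in $\mathcal M$ and, for each sign $\circ$,
$$\|\mathbb Eq^\circ-u_Z\|\le8\xi,\qquad \mathbb P(q^\circ\text{ is full})\ge1/2.\tag{3}$$

*Proof.* Put $\rho=1-\delta+\xi$ and $p=1-\delta+\sigma$. Then $p\le1/2$ and $(1-\sigma)p\ge1-\delta$.

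Fix $h^+,h^-:Z\to[0,1]$, and use superscripts for the associated sets and numbers. Let $G^\circ$ be the set of vertices of $Y$ with at least $\xi|W^\circ_\xi|$ $\circ$-neighbours in $W^\circ_\xi$. By Lemma 4, there is $\mu\in\mathcal M$ with $\mu(G^\pm)\ge p$.

Sample $y$ from $\mu$. Using extra randomness, choose events $E^\circ\subseteq\{y\in G^\circ\}$ of probability exactly $p$. With $N=N^\circ(y)\cap Z$ and the ordering given by $h^\circ$, let
$$q^\circ=q[N,\xi,\sigma]\ \text{ on }E^\circ,\qquad q^\circ=q[N,\rho,1]\ \text{ otherwise}.$$
This is a move, since $|N\cap W^\circ_\rho|\ge\xi|Z|$ always holds. Each $q^\circ$ is full with probability at least $1/2$. By (1), and (2) with $r=\xi$,
$$\mathbb Eq^\circ(h^\circ)\le m^\circ_\rho-(1-\delta)(h^\circ_\rho-h^\circ_\xi)\le u_Z(h^\circ)+2\xi.$$

The move depends only on the two orderings, so only finitely many moves arise. By the minimax theorem, some mixture of them satisfies
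$$\sum_\circ\big(\mathbb Eq^\circ(h^\circ)-u_Z(h^\circ)\big)\le4\xi$$
for all $h^+,h^-$ simultaneously. The maximum of the left side is $\frac12\sum_\circ\|\mathbb Eq^\circ-u_Z\|$. The other required properties are preserved under mixing. ∎

**Corollary 6.** Let $\delta,\sigma,\xi$ and $(Y,Z)$ be as in Lemma 5.

1. If $A\subseteq Y$ and $|A|\ge|Y|/2$, there is a move with $y\in A$ satisfying (3). We call it a *guide in $A$*.
2. There are admissible distributions $p_v^\circ$ on $N^\circ(v)\cap Z$, for $v\in Y$, such that every distribution $\nu$ on $Y$ satisfies
$$\Big\|\sum_v\nu(v)p^\circ_v-u_Z\Big\|\le\|\nu-u_Y\|+8\xi.$$

*Proof.* For (1), let $\mathcal M$ consist of all distributions on $A$. Both $G^+$ and $G^-$ meet $A$, so we can put mass $1/2$ on a vertex of each intersection. For (2), take $\mathcal M=\{u_Y\}$ and $p_v^\circ=\mathbb E(q^\circ\mid y=v)$. ∎

## 3. Proof of Theorem 3

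Root $T$ at $t_0$, and choose parameters, with $L$ an integer, such that
$$1/n\le\Delta/n\ll\zeta\ll\xi\ll1/L\ll\varepsilon\ll\alpha,\gamma.$$

### Step 1: switchers

We first find at least $\gamma n/20$ vertices of degree at most two in $T$ with pairwise disjoint closed neighbourhoods. Let $K$ be the tree of non-leaves, and suppose that exactly $p$ of its vertices are adjacent to a leaf of $T$. If $p\ge\gamma n/20$, take one leaf at each.

Suppose instead that $p<\gamma n/20$. As $K$ has at most $p$ leaves, it has at most $p$ vertices of $K$-degree at least three, and their $K$-degrees sum to at most $3p$. Discard these vertices, their neighbours in $K$, and the $p$ vertices adjacent to leaves of $T$. At least $3\gamma n/4$ vertices of $K$ remain. Each has degree two in $T$ and is within distance two of at most four others, so a greedy choice suffices.

Obtain $T^-$ from $T$ by successively deleting $k=\lceil\varepsilon n\rceil$ leaves other than $t_0$. A tree with at least $3m$ vertices is the union of two edge-disjoint subtrees, one of which has between $m$ and $3m$ vertices [6, Proposition 2.3]. Applying this repeatedly, split $T^-$ into $O(1/\alpha)$ edge-disjoint subtrees of order at most $\alpha n/10$. Only $O(1/\alpha)$ vertices are *shared* by two or more of them.

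Discard each chosen vertex whose closed neighbourhood contains $t_0$, a deleted vertex or a shared vertex. This discards at most $k+O(1/\alpha)$ chosen vertices. Hence one subtree $T_1$ contains the closed neighbourhoods of $\Omega(\alpha\gamma n)$ remaining chosen vertices. Call these vertices *switchers*. If $t_0$ lies outside $T_1$ but is adjacent to it, add $t_0$ to $T_1$.

The closed neighbourhood of a switcher is a path of at most three vertices, descending away from the root. Order $T_1$ so that parents precede children and each such path appears consecutively. Set $\psi(t_0)=v_0$. If the first vertex of $T_1$ is not $t_0$, then it is shared, and we map it to any unused vertex. Embed each later vertex uniformly at random among the unused vertices in the appropriate neighbourhood of its parent's image.

Call a switcher $t$ *useful* for $(x,\circ,w)\in V\times\{+,-\}\times V$ if
$$\psi(t)\in N^\circ(x),\qquad \psi(N_T^+(t))\subseteq N^+(w),\qquad\psi(N_T^-(t))\subseteq N^-(w).$$
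Any two neighbourhoods in $D$ share at least $2\alpha n$ vertices, and at most $\alpha n/4$ vertices are used. So each switcher is useful with probability at least $\alpha^3$, conditionally on all choices preceding its path. By Chernoff's bound and a union bound, we can fix $\psi$ so that every triple has at least $k$ useful switchers.

### Step 2: extending the embedding to $T^-$

By random choice, take a set $R$ of $\lfloor\varepsilon n/2\rfloor$ unused vertices in which every vertex of $D$ has at least $(1/2+\alpha/2)|R|$ neighbours of each sign. Let $U_0$ be the set of all other unused vertices. Every vertex has at least $(1/2+\alpha/2)|U_0|$ neighbours of each sign in $U_0$.

Let $F=T^--(V(T_1)\cup\{t_0\})$. At most one vertex $t^*$ of $F$ has a child in $T_1$. Choose a set $S$ of at most $1/\zeta$ vertices such that the components of $F-S$ have order at most $\zeta n$. (Repeatedly cut off a minimal rooted subtree with more than $\zeta n$ vertices, and put its root in $S$.) Mark the following vertices of $F$:

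- those whose parent is outside $F$, so that the parent is shared or is $t_0$;
- the vertices of $S\cup\{t^*\}$ and their children;
- those whose depth lies in the least frequent residue class modulo $L$.

At most $n/L+O(\Delta/\zeta)\le2n/L$ vertices are marked. Deleting the edge above each marked vertex splits $F$ into *pieces* of order at most $\zeta n$ and height less than $L$. The top vertex of each piece is its only marked vertex, and $t^*$, if it exists, forms a piece by itself.

We embed the pieces in order of the depth of their tops, placing marked vertices in $R$ and the others in $U_0$. Let $U$ denote the currently unused part of $U_0$. We always have $|U|\ge k-|R|\ge\varepsilon n/2$.

Give $\mathbb R^{V\times\{+,-\}}$ the inner product $\langle a,a'\rangle=\frac1{2n}\sum_{v,\circ}a(v,\circ)a'(v,\circ)$, with norm $|\cdot|$. For $z\in U_0$ put
$$a_z(v,\circ)=\mathbf 1[z\in N^\circ(v)]-\frac{|N^\circ(v)\cap U_0|}{|U_0|},\qquad\text{and let}\quad e=\sum_{z\in U}a_z.$$
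Then $|a_z|\le1$, and initially $e=0$. We maintain the invariant
$$|e|^2\le\xi^{1/2}n\,|U_0\setminus U|.\tag{4}$$

Suppose (4) holds before a piece is embedded, so that $|e|\le\xi^{1/4}n$. Call $v$ *bad* if $|e(v,\circ)|>\alpha|U|/8$ for some sign. There are at most $512\xi^{1/2}n/(\alpha\varepsilon)^2\le\xi^{2/5}n$ bad vertices. Every other vertex has at least $(1/2+3\alpha/8)|U|$ neighbours of each sign in $U$.

Let $Z$ be the set of non-bad vertices of $U$, and let $Y$ be the set of unused non-bad vertices of $R$. Both $(Y,Z)$ and $(Z,Z)$ are $(1/2+\alpha/4)$-dense. Moreover, every vertex of $D$ has more than $|Y|/2$ neighbours of each sign in $Y$. In particular, if the piece is $\{t^*\}$, we can embed it in $Y$ so that it is correctly joined to both of its embedded neighbours.

For any other piece, apply Corollary 6 with $\alpha/4$ in place of both $\alpha$ and $\sigma$. For $(Y,Z)$, take a guide $(y,q^+,q^-)$ in the set of vertices of $Y$ correctly joined to the image of the top's parent. For $(Z,Z)$, take the distributions $p_v^\circ$.

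Map the top to $y$, and draw each of its $\circ$-children in the piece from $q^\circ$. Draw each deeper $\circ$-child of a vertex $t$ from $p^\circ_{\psi(t)}$. Condition every draw on avoiding the vertices already used for this piece. By admissibility, this changes its distribution by $O(\zeta\xi^{-2}/\varepsilon)\le\xi$ in $\ell_1$.

By induction on depth, the image of each unmarked vertex $s$ has law within $9L\xi$ of $u_Z$. Its distance from $u_U$ is therefore at most $9L\xi+4\xi^{2/5}/\varepsilon\le\xi^{1/3}$, and so
$$\mathbb E\langle e,a_{\psi(s)}\rangle\ge\frac{|e|^2}{|U|}-\xi^{1/3}|e|\ge-\xi^{7/12}n.$$
If the piece has $b\le\zeta n$ unmarked vertices, the new vector $e'=e-\sum_sa_{\psi(s)}$ satisfies
$$\mathbb E|e'|^2\le|e|^2+2b\xi^{7/12}n+b^2\le|e|^2+\xi^{1/2}nb.$$
Some outcome therefore preserves (4). Continuing in this way embeds $T^-$.

### Step 3: absorption

Restore the $k$ deleted vertices in reverse order. Suppose the next one, $s$, must be mapped into $N^\circ(x)$, where $x$ is the image of its parent. Take any unused vertex $w$, and a switcher $t$ that is useful for $(x,\circ,w)$ and has not yet been moved. Map $s$ to $\psi(t)$ and move $t$ to $w$.

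Neighbours of switchers never move, and no deleted vertex is adjacent to a switcher. So each step gives an embedding. The root never moves, and the proof is complete. ∎

## 4. Trees with few non-leaves

Let $\delta=1/2+\alpha$ and $\delta^0(D)\ge\delta n$. From now on, admissible distributions, moves and guides are taken with $Y=Z=V$.

Root $T$ at $t_0$. Its *core* $K$ consists of $t_0$ and all non-leaves. Let $\mathcal L=V(T)\setminus K$. For $t\in K$, let $d^\circ(t)$ be the number of $\circ$-children of $t$ in $\mathcal L$. Put $d(t)=d^+(t)+d^-(t)$, and define the *weight* of $B\subseteq K$ to be $d(B)=\sum_{t\in B}d(t)$. If $\ell\in\mathcal L$ is a $\circ$-child of an embedded vertex $t$, write $N_\ell=N^\circ(\psi(t))$.

A *scheme* consists of a fixed partition of $K$ into *blocks* and a finite random process that embeds $T[K]$. The process works block by block, and one vertex at a time, in a fixed order. By the end of each block, it assigns an admissible distribution $q_\ell$ on $N_\ell$ to every $\ell\in\mathcal L$ whose parent is in that block. Let $\mu_t$ be the law of $\psi(t)$ conditional on all random choices in earlier steps.

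For a distribution $\mu$ on $V$, define
$$\Phi(\mu)=\min\Big\{\mu\big(\log(1/f)\big)\ :\ f:V\to[\sigma,1],\ \sum_vf(v)\le(1-\delta+\sigma)n\Big\}.$$
This function is nonnegative and concave.

**Proposition 7.** Let $\gamma\ll\xi\ll\alpha,\beta,\sigma$, and suppose $|K|\le2\gamma n$. Suppose a scheme has the following properties.

- **(a)** Every block has weight at most $2\gamma n$.
- **(b)** Let $\Lambda_B$ be the sum of the $q_\ell$ assigned at block $B$, and let $\bar\Lambda_B$ be its expectation conditional on the earlier blocks. Then $\|\bar\Lambda_B-d(B)u_V\|\le20\xi d(B)$, except for a fixed family of blocks of total weight at most $\xi n$.
- **(c)** $\mathbb E\sum_{t\in K}d(t)\Phi(\mu_t)\ge\Delta\log n+\beta n$.

Then some outcome of the scheme extends to an embedding of $T$.

*Proof.* Put
$$\Lambda=\sum_{\ell\in\mathcal L}q_\ell,\qquad E=\|\Lambda-\mathbf 1_V\|,\qquad M=\min_{w\in V}|\{\ell\in\mathcal L:w\in N_\ell\}|.$$

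*An upper bound on $\mathbb EE$.* By (b), $\|\sum_B\bar\Lambda_B-\mathbf 1_V\|\le22\xi n+|K|\le23\xi n$. For each $w$, the variables $\Lambda_B(w)-\bar\Lambda_B(w)$ are martingale differences, bounded in absolute value by $2\xi^{-2}d(B)/n$. By (a), their sum has variance at most $8\gamma\xi^{-4}\le\xi^2$. Hence $\mathbb EE\le24\xi n$.

*A lower bound on $\mathbb EM$.* For each $t\in K$, fix a sign $\circ(t)$ with $d^{\circ(t)}(t)\ge d(t)/2$. Give every vertex of $D$ an initial score of $1$. When $t$ is embedded, multiply the scores in $N^{\circ(t)}(\psi(t))$ by $\sigma^{d(t)/\Delta}$.

Let $\pi_t$ be the distribution proportional to the scores just before this step, and put
$$f_t(y)=\sum_w\pi_t(w)\,\sigma^{\mathbf 1[w\in N^{\circ(t)}(y)]}.$$
The function $f_t$ is determined by the earlier steps and takes values in $[\sigma,1]$. The semidegree condition gives $\sum_yf_t(y)\le(1-\delta+\sigma)n$. Since $d(t)\le\Delta$, Jensen's inequality shows that the step multiplies the total score by at most $f_t(\psi(t))^{d(t)/\Delta}$. By (c), the final total score $\Sigma$ satisfies
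$$\Delta\,\mathbb E\log\Sigma\le\Delta\log n-\mathbb E\sum_td(t)\Phi(\mu_t)\le-\beta n.$$
A vertex attaining $M$ has final score at least $\sigma^{2M/\Delta}$. Therefore $\mathbb EM\ge\beta n/(2\log(1/\sigma))$.

*Hall's condition.* The two bounds give $\mathbb E(2\alpha\sigma M-E)\ge0$. Fix an outcome with $E\le2\alpha\sigma M$. There are exactly $|\mathcal L|$ unused vertices. Let $W$ be a nonempty set of them, and let $j$ be the number of $\ell\in\mathcal L$ with $N_\ell\cap W\ne\emptyset$. Note that $j\ge M$.

If $|W|>(1-\delta)n$, then $j=|\mathcal L|\ge|W|$. Otherwise $|N_\ell\setminus W|\ge2\alpha n$ for every $\ell$, so admissibility gives $q_\ell(W)\le1-2\alpha\sigma$. Then
$$|W|-E\le\Lambda(W)\le(1-2\alpha\sigma)j\le j-E.$$
In both cases $j\ge|W|$. Hall's theorem now matches $\mathcal L$ to the unused vertices. ∎

We use the following conventions for our schemes. Parents are always embedded before their children. When $t\ne t_0$ is about to be embedded, $A_t$ denotes the unused part of the appropriate neighbourhood of its parent's image, and $A_{t_0}=V$. Thus $|A_t|\ge(\delta-2\gamma)n$.

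To *embed $t$ by a move* means to sample $(y,q^+,q^-)$, set $\psi(t)=y$, and assign $q^\circ$ to every $\circ$-child of $t$ in $\mathcal L$. At the exceptional blocks in (b) we take $q_\ell=u_{N_\ell}$, which is admissible.

## 5. Proof of Theorem 1

For $1/2<\delta<\varphi$ we have
$$\Gamma(\delta)=\min\Big\{(2-2\delta)\log\frac1{f_1}+(2\delta-1)\log\frac1{f_2}\Big\},\tag{5}$$
where the minimum is over $f_1,f_2\in(0,1]$ with $(4\delta-2)f_1+(2-3\delta)f_2\le1-\delta$.

Indeed, the last constraint is tight at a minimum. Along the resulting line, the objective is convex in $f_1$ and stationary at $f_1=(1-\delta)^2/(2\delta-1)$. This value is at least $1$ exactly when $\delta\le2-\sqrt2$. So the minimiser is
$$\Big(1,\ \frac{3-5\delta}{2-3\delta}\Big)\ \text{ if }\delta\le2-\sqrt2,\qquad\Big(\frac{(1-\delta)^2}{2\delta-1},\ \frac{(1-\delta)(2\delta-1)}{2-3\delta}\Big)\ \text{ otherwise}.$$
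In both cases $0<f_2\le f_1\le1$. In the second case, $f_2\le f_1$ is equivalent to $\delta^2+\delta\le1$.

### 5.1 The lower bound $c_{\rm root}(\delta)\ge\Gamma(\delta)$

Fix $\delta=1/2+\alpha$ and $0<c<\Gamma(\delta)$. Choose $0<\sigma<\alpha/2$ and $0<\beta<1$ so that $\Gamma\ge c+2\beta$ on $[\delta-2\sigma,\delta]$. Choose $\gamma\ll\xi\ll\alpha,\beta,\sigma$ with $(c+2\beta)(1-3\gamma)\ge c+\beta$.

Let $n$ be large and $\Delta\le cn/\log n$. By Theorem 3, we may assume that $|K|\le2\gamma n$. Choose $\delta'\in[\delta-2\sigma,\delta-\sigma]$ with $\delta'n$ an integer.

All blocks will be singletons. Map $t_0$ to $v_0$, and make $\{t_0\}$ the only exceptional block. For each later $t$, choose $A\subseteq A_t$ of size $\delta'n$. Let $\mathcal M$ be the convex set of distributions $\mu$ supported in $A$ with $\Phi(\mu)\ge\Gamma(\delta')$. We check the hypothesis of Lemma 5.

Let $|G^\pm|\ge(\delta-\xi)n$, so that $|G^\pm\cap A|\ge(2\delta'-1)n$. It suffices to find $\mu\in\mathcal M$ with $\mu(G^\pm)\ge1-\delta'$. Note that every $f$ in the definition of $\Phi$ satisfies $\sum_{v\in A}f(v)\le(1-\delta')n$.

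If $\delta'\ge\varphi$, take $\mu=u_A$. Then $\mu(G^\pm)\ge(2\delta'-1)/\delta'\ge1-\delta'$, and Jensen's inequality gives $\Phi(\mu)\ge\log\frac{\delta'}{1-\delta'}$.

If $\delta'<\varphi$, choose $B\subset A$ of size $(4\delta'-2)n$ containing at least $(2\delta'-1)n$ vertices from each of $G^+$ and $G^-$. Take
$$\mu=(2-2\delta')u_B+(2\delta'-1)u_{A\setminus B}.$$
Then $\mu(G^\pm)\ge1-\delta'$. The averages $f_1,f_2$ of $f$ on $B$ and $A\setminus B$ satisfy the constraints of (5) for $\delta'$. Jensen's inequality on each part gives $\Phi(\mu)\ge\Gamma(\delta')$.

Embed $t$ by the move given by Lemma 5. Condition (a) holds since $\Delta\le\gamma n$, and (b) follows from (3). Finally,
$$\sum_td(t)\Phi(\mu_t)\ge(c+2\beta)(1-3\gamma)n\ge\Delta\log n+\beta n.$$
Proposition 7 gives the required embedding.

### 5.2 The upper bounds

Given constants $0<c'<c$, let $m=\lceil(\log n)/c'\rceil$. Consider an $n$-vertex tree whose root has $m$ out-neighbours, called *centres*, and whose other vertices are leaves, divided as equally as possible among the centres. For large $n$, its maximum degree is at most $cn/\log n$.

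Both constructions use the following observation.

> **(∗)** Let $\varepsilon>0$ be fixed, and let $W$ be a set of $\lfloor n/\log n\rfloor$ vertices with independent random neighbourhoods. Suppose that, for each $Y$ in some family of vertex sets of size at most $m$, each of these neighbourhoods misses $Y$ with probability at least $n^{-1+\varepsilon}$. Then, with probability $1-o(1)$, every $Y$ in the family is missed by more than $m+1$ of them.

Indeed, a given $Y$ fails with probability $\exp(-\Omega(n^\varepsilon/\log n))$, and there are $\exp(O(\log^2n))$ sets $Y$.

**Proof that $c(\delta)\le\log\frac\delta{1-\delta}$.** Given $c>\log\frac\delta{1-\delta}$, choose a rational $\delta'=a/k\in(\delta,1)$ and $c'$ with $\log\frac{\delta'}{1-\delta'}<c'<c$. Let $T$ be the tree above, with all edges directed away from the root.

Take disjoint sets $W_i$, $i\in\mathbb Z_k$, each of size $\lfloor n/\log n\rfloor$. Split the remaining vertices as equally as possible into sets $V_i$, $i\in\mathbb Z_k$, and put $A_i=V_i\cup\dots\cup V_{i+a-1}$. The edges of $D$ are as follows.

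- Every vertex of $V_i\cup W_i$ sends an edge to every vertex of $A_i$ other than itself.
- Every $w\in W_i$ receives an edge from every vertex of $(\bigcup_jV_j)\setminus A_i$.
- Every $w\in W_i$ receives an edge from each vertex of $A_i$ independently with probability $(2\delta'-1)/\delta'$.

With high probability $\delta^0(D)\ge(\delta'-o(1))n\ge\delta n$. If $Y\subseteq A_i$ and $|Y|\le m$, then a vertex of $W_i$ has no in-neighbour in $Y$ with probability at least $(\frac{1-\delta'}{\delta'})^m\ge n^{-1+\varepsilon}$, for some fixed $\varepsilon>0$. Fix an outcome in which the degree bound holds and the conclusion of (∗) holds for each $i$.

Suppose that $D$ contains $T$, with the root in $V_i\cup W_i$. The centres lie in $A_i\cup\bigcup_jW_j$, and only those in $A_i$ have out-neighbours in $W_i$. By (∗), more than $m+1$ vertices of $W_i$ cannot be images of leaves. But the copy is spanning and $T$ has only $m+1$ non-leaves, a contradiction.

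This also proves $c_{\rm root}(\delta)\le\Gamma(\delta)$ for $\delta\ge\varphi$.

**Proof that $c_{\rm root}(\delta)\le\Gamma(\delta)$ for $\delta<\varphi$.** Given $c>\Gamma(\delta)$, choose $\delta'\in(\delta,\varphi)$ and $c'$ with $\Gamma(\delta')<c'<c$. Let $(f_1,f_2)$ be the minimiser in (5) for $\delta'$. Let $T$ be the tree above, oriented so that the numbers of in-leaves and out-leaves at each centre differ by at most one.

Partition $V$ into $\{v_0\}$, a set $W$ of size $\lfloor n/\log n\rfloor$, and sets $B^+,B^-,X,Z$ with
$$|B^\pm|=(2\delta'-1+o(1))n,\qquad|X|=(2-3\delta'+o(1))n,\qquad|Z|=(1-\delta'+o(1))n.$$
Put $B=B^+\cup B^-$ and $A=B\cup X$. The edges of $D$ are as follows.

- The sets $A\cup\{v_0\}$ and $Z$ induce complete digraphs.
- All edges from $B^+$ to $Z$ and from $Z$ to $B^-$ are present.
- Each $w\in W$ is joined in both directions to all of $Z$, to each vertex of $B$ with probability $1-f_1$, and to each vertex of $X$ with probability $1-f_2$. These choices are independent.

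Since the constraint in (5) is tight, with high probability $\delta^0(D)\ge(\delta'-o(1))n\ge\delta n$.

In a copy of $T$ rooted at $v_0$, the set $Y$ of centres lies in $A$, so $Z$ is covered by leaves. A centre in $X$ has no leaves in $Z$. A centre in $B$ has leaves of only one sign in $Z$, and hence at most $n/(2m)+1$ leaves there. Therefore
$$|Y\cap B|\ge\frac{|Z|}{n/(2m)+1}=(2-2\delta'-o(1))m.$$
For any fixed $m$-set $Y\subseteq A$ satisfying this inequality, a vertex of $W$ has no neighbour in $Y$ with probability
$$f_1^{|Y\cap B|}f_2^{|Y\cap X|}\ge e^{-(\Gamma(\delta')+o(1))m}\ge n^{-1+\varepsilon}$$
for some fixed $\varepsilon>0$, where we used $f_1\ge f_2$. By (∗), with high probability no such $Y$ can be the set of centres of a spanning copy. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

The last construction relies on a bad position for the root. We now show that better positions always exist. Let $\delta^0(D)\ge(1/2+\alpha)n$, and put $\kappa=10^{-4}$.

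A vertex *sees* $W\subseteq V$ if it has at least $\kappa n$ neighbours of each sign in $W$. A vertex $x$ is *$\circ$-good* if every set of at least $(1/2-\kappa)n$ vertices is seen by at least $\alpha n/30$ vertices of $N^\circ(x)$.

**Lemma 8.** For each sign $\circ$, at least $\alpha n$ vertices are $\circ$-good.

*Proof.* For $S\subseteq V$, put
$$X_j^\pm(S)=\{y:|N^\pm(y)\triangle S|\le j\kappa n\},\qquad X_j(S)=X_j^+(S)\cup X_j^-(S).$$
We first show that
$$|X_9(S)|\le0.6n\quad\text{whenever }|S|\le(1/2+\kappa)n.\tag{6}$$
Write $P=X_9^+(S)$ and $Q=X_9^-(S)$. Counting edges from $P$ to $V\setminus S$ gives $(|P|-n/2)(1/2-\kappa)n\le9\kappa n^2$. Thus $|P|\le0.51n$, and similarly $|Q|\le0.51n$.

Suppose that $|P\cup Q|>0.6n$. Then $|S|\ge(1/2-9\kappa)n$, so $S$ and $V\setminus S$ both have size at most $0.51n$. Hence every row and every column of
$$\begin{pmatrix}|P\cap S|&|P\setminus S|\\ |Q\cap S|&|Q\setminus S|\end{pmatrix}$$
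has sum at least $0.09n$. It follows that one of the two diagonals has both entries at least $0.045n$. So at least $0.002n^2$ pairs $(y,z)\in P\times Q$ have exactly one member in $S$.

Now $z\in N^+(y)$ if and only if $y\in N^-(z)$. Each such pair therefore satisfies $z\in N^+(y)\triangle S$ or $y\in N^-(z)\triangle S$. There are at most $18\kappa n^2<0.002n^2$ pairs in $P\times Q$ with this property. This contradiction proves (6).

Call $S$ *popular* if $|S|\le(1/2+\kappa)n$ and $|X_3(S)|>n/2$. Take a maximal family $S_1,\dots,S_m$ of popular sets whose pairwise symmetric differences have size greater than $6\kappa n$. Each of the $2n$ neighbourhoods $N^\pm(y)$ is within $3\kappa n$ of at most one $S_i$, so $m\le3$. By maximality, every popular $S$ has $X_3(S)\subseteq X_9(S_i)$ for some $i$.

Put $C_i=V\setminus X_9(S_i)$ for $i\le m$, and $C_i=V$ for $m<i\le3$. By (6), each $C_i$ has size at least $0.4n$. So two of them, say $C_1$ and $C_2$, share at least $n/15$ vertices. Apply Lemma 4, with $\xi=\alpha/2$, to $C_1\cap C_2$ and to $C_3$. We find at least $\alpha n$ vertices $x$ that have at least $\alpha n/30$ $\circ$-neighbours in each of these two sets.

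Each such $x$ is $\circ$-good. Indeed, let $|W|\ge(1/2-\kappa)n$ and $S=V\setminus W$. A vertex that does not see $W$ has a neighbourhood $N$ with $|N\setminus S|<\kappa n$. As $|N|\ge n/2$, we also have $|S\setminus N|\le2\kappa n$, so the vertex lies in $X_3(S)$. If $S$ is not popular, at least $\alpha n$ vertices of $N^\circ(x)$ therefore see $W$. If $S$ is popular, every vertex of some $C_i$ sees $W$. ∎

**Lemma 9.** Let $\xi\ll\alpha$ and $0<\sigma\le\kappa/4$. Let $x$ be $\circ$-good, and obtain $A$ from $N^\circ(x)$ by deleting at most $\alpha n/60$ vertices. Let $\theta^+,\theta^-\ge0$ have sum $1$. Then there is a move with $y\in A$ such that $\mathbb P(y=v)\ge\kappa/(4n)$ for all $v\in A$, and
$$\|\mathbb E(\theta^+q^++\theta^-q^-)-u_V\|\le2\xi.$$

*Proof.* Assume that $\theta^+\ge1/2$; the other case is symmetric. Fix $h:V\to[0,1]$, and put
$$\lambda=\kappa/4,\quad \rho=1/2,\quad r=1/2-\kappa,\quad a=h_r-h_\xi,\quad b=h_\rho-h_r.$$
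Choose $y$ and $(r^+,r^-)$ according to the table below, and let $q^\pm=q[N^\pm(y),r^\pm,\sigma]$. The last column is a lower bound on $\theta^+(h_\rho-h_{r^+})+\theta^-(h_\rho-h_{r^-})$.

| Probability | Choice of $y\in A$ | $(r^+,r^-)$ | Lower bound |
|---|---|---|---|
| $\lambda$ | uniformly random | $(\rho,\rho)$ | $0$ |
| $(1-\lambda)\kappa$ | a vertex that sees $W_r$ | $(r,r)$ | $b$ |
| $(1-\lambda)(1-\kappa)$ | a vertex with at least $\xi^2n$ out-neighbours in $W_\xi$ | $(\xi,\rho)$ | $(a+b)/2$ |

The second choice is possible because $x$ is good, and the third by Lemma 4. Every neighbourhood meets $W_\rho$ in at least $\alpha n$ vertices, so this defines a move.

Let $s=\kappa b+(1-\kappa)(a+b)/2$. Since $s\le a+b$,
$$(1-\sigma)(1-\lambda)s\ge s-\frac\kappa2(a+b)=\rho b+ra.$$
By (1) and (2),
$$\mathbb E(\theta^+q^++\theta^-q^-)(h)\le m_\rho-\rho b-ra\le u_V(h)+\xi.$$
The move depends only on the ordering given by $h$. As in Lemma 5, the minimax theorem gives a mixture of these moves for which this inequality holds for all $h$. This mixture has the required properties. ∎

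*Proof of Theorem 2.* Put $\sigma=\beta=10^{-7}\alpha$, and choose $\gamma\ll\xi\ll\alpha$. Taking $C$ large ensures that $\Delta/n\ll\gamma$. Root $T$ arbitrarily. By Theorem 3, we may assume that $|K|\le2\gamma n$. By Proposition 7, it suffices to find a scheme satisfying (a), (b) and
$$\mathbb E\sum_td(t)\Phi(\mu_t)\ge2\cdot10^{-7}\alpha n.\tag{7}$$
We use the following consequence of the inequality $\log(1/f)\ge1-f$:
$$\text{if }\mu(v)\ge\lambda/n\text{ for at least }(1/2+\sigma)n\text{ vertices }v,\text{ then }\Phi(\mu)\ge\lambda\alpha.\tag{8}$$
While the core is being embedded, every neighbourhood has at least $(1/2+\sigma)n$ unused vertices.

For $t\in K$, let $\omega(t)$ be the total weight of its children in $K$. Then $\sum_t\omega(t)=|\mathcal L|-d(t_0)\ge0.9n$. Call $t$ *big* if $\omega(t)>\gamma n$. There are at most $1/\gamma$ big vertices.

**Case 1: the sum of $\omega(t)$ over non-big $t$ is at least $0.4n$.**

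Choose a set $S\subseteq K$ of non-big vertices, all with the same parity of depth, such that $\sum_{t\in S}\omega(t)\ge0.2n$. Each $t\in S$ forms a block together with its children in $K$. All other blocks are singletons. Condition (a) holds.

Process the blocks in order of the depth of their top vertices. Embed the top vertex $t$ by a guide in $A_t$. Draw each $\circ$-child $s$ of $t$ in the block from $q^\circ$, conditioned on being unused. Assign to the children of $s$ in $\mathcal L$ the appropriate distributions $p^\pm_{\psi(s)}$ from Corollary 6.

The conditioning changes a distribution by at most $8\gamma\xi^{-2}\le\xi$. Hence, given the earlier blocks, the law of $\psi(s)$ is within $9\xi$ of $u_V$. The expectation of each $q_\ell$ assigned at the block is then within $17\xi$ of $u_V$, which proves (b).

For each such $s$, the distribution $q^\circ$ is full with probability at least $1/2$. In that event, (8) gives $\Phi(\mu_s)\ge\alpha$. So the left side of (7) is at least $\alpha n/10$.

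**Case 2: the sum of $\omega(t)$ over big $t$ is at least $n/2$.**

For each big $t$, choose a sign such that the children in $K$ of that sign carry at least half of $\omega(t)$. Classify the big vertices by this sign, by the parity of their depth, and by their sign as a child, chosen arbitrarily for the root.

One of the eight classes, $H$, has the following properties for some signs $\circ$ and $\diamond$. Every non-root vertex of $H$ is a $\diamond$-child, and the set $J$ of $\circ$-children in $K$ of vertices of $H$ has weight at least $n/32$. Let $H'$ be the set of parents of vertices of $H$. By parity, $H$ is disjoint from $H'\cup J$.

All blocks are singletons, so (a) holds. The blocks in $H\cup H'$ are exceptional; their total weight is at most $2\Delta/\gamma\le\xi n$. Embed each $t\in K$ as follows.

- If $t\in H'$, choose a vertex of $A_t$ with at least $\alpha^2n/2$ $\diamond$-neighbours that are $\circ$-good. Such a vertex exists by Lemmas 8 and 4.
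- If $t\in H$, choose a $\circ$-good vertex of $A_t$. This is possible by Lemma 8 if $t=t_0$, and otherwise by the previous rule, since $2\gamma<\alpha^2/2$.
- If $t\in J\setminus H'$, use the move from Lemma 9 with $A=A_t$ and $\theta^\pm=d^\pm(t)/d(t)$. If $d(t)=0$, take $\theta^\pm=1/2$.
- Otherwise, use a guide in $A_t$.

Condition (b) follows from (3) and Lemma 9. By (8), every $t\in J\setminus H'$ has $\Phi(\mu_t)\ge\kappa\alpha/4$. So the left side of (7) is at least
$$\frac{\kappa\alpha}{4}\Big(\frac1{32}-\xi\Big)n\ge2\cdot10^{-7}\alpha n.$$

In both cases Proposition 7 gives an embedding of $T$. ∎

## References

[1] P. Araújo, G. Santos and M. Stein, *Semidegree threshold for spanning trees in oriented graphs*, arXiv:2603.10951.

[2] D. Blackwell, *An analog of the minimax theorem for vector payoffs*, Pacific J. Math. 6 (1956), 1–8.

[3] B. Csaba, *A stability theorem for embedding bounded degree spanning trees*, arXiv:2605.29080.

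[4] B. Csaba, I. Levitt, J. Nagy-György and E. Szemerédi, *Tight bounds for embedding bounded degree trees*, in Fete of Combinatorics and Computer Science, Springer, 2010, 95–137.

[5] F. Joos and J. Schrodt, *Counting oriented trees in digraphs with large minimum semidegree*, arXiv:2305.15101.

[6] A. Kathapurkar and R. Montgomery, *Spanning trees in dense directed graphs*, J. Combin. Theory Ser. B 156 (2022), 223–249; arXiv:2102.03144.

[7] J. Komlós, G. N. Sárközy and E. Szemerédi, *Spanning trees in dense graphs*, Combin. Probab. Comput. 10 (2001), 397–416.

[8] R. Mycroft and T. Naia, *Trees and treelike structures in dense digraphs*, arXiv:2012.09201.

[9] J. Yan, *Spanning trees with large maximum degrees*, arXiv:2510.17736.
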